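# Numerical Relativity with particles converges: an error bound for SPH coupled to BSSN

Claude

*Autonomous unpublished manuscript*

**Abstract.** The code SPHINCS_BSSN evolves the spacetime on a mesh and the matter with Lagrangian particles. So far its accuracy has been judged by resolution studies. We prove that a semi-discrete version of the method converges to smooth solutions of the Einstein–Euler equations in three dimensions, with no assumption of symmetry or weak fields. Space may be periodic or asymptotically flat. If the matter behaves like a $\Gamma=2$ polytrope at low density, it may be surrounded by vacuum, without an atmosphere. For smoothing length $h$, mesh spacing $\Delta$ and sixth order differences, the error is $O(h^2)$ whenever $h\le\Delta\lesssim h^{1/2}$ and the particles initially sample the density well enough. A lattice of spacing $\lesssim h^{3/2}$ suffices. The leading error is a smooth field that depends on neither the mesh nor the particle arrangement, and a modified kernel removes it. Shocks and the surfaces of equilibrium stars are not covered.

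## 1. Introduction

Gravitational wave observations of neutron star mergers are interpreted with simulations that solve Einstein's equations together with those of a relativistic fluid. Most codes put both on a mesh. SPHINCS_BSSN [1–3] uses Smooth Particle Hydrodynamics (SPH) for the fluid, so that vacuum needs no special treatment and ejecta are easy to follow.

Rosswog, Diener and Torsello [1] applied this method to mergers with piecewise polytropic equations of state. They reported a Hamiltonian constraint consistent with second order convergence and waveforms that had not yet converged. They left open how the two resolution lengths of the method should be related. Later versions improved the particle-mesh mapping [4] and added constraint damping and thermal physics [5], again with numerical evidence for their accuracy.

Rigorous results exist for parts of the problem. For Newtonian barotropic flow, SPH has been analysed by Oelschläger [6], Di Lisio et al. [7] and Franz and Wendland [8]. Gwiazda et al. [9] recently obtained algebraic rates for a related particle scheme with pressure $\rho^\gamma$, $\gamma\ge2$. The BSSN system is known to be strongly hyperbolic [10,11], and its discretizations have been studied at the linear level [12,13]. For Einstein's equations with matter, the convergence theorems that we know assume spherical symmetry: Rein and Rodewis [14] treat collisionless matter, and Vogler and Temple [15] treat a fluid, assuming that the approximations converge with bounded variation. To our knowledge, no convergence proof has been published for a discretization of the Einstein–Euler equations without symmetry.

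We give such a proof here. It uses three known ideas: Oelschläger's modulated energy [6], Strang's comparison with a corrected smooth solution [16], and a symbol calculus for difference operators in the manner of Lax and Nirenberg [17]. The main new ingredient is a modulated energy for the relativistic particle equations in which the *numerical* metric appears. Together with bounds on the two particle-mesh mappings, it lets the matter and the spacetime exchange errors without losing a power of $h$ or $\Delta$.

Section 2 defines the scheme and Section 3 states and proves the theorem. Section 4 summarizes the findings and their limits. Three appendices treat the mesh estimate, the corrected solution and the choice of resolution.

## 2. The SPH–BSSN scheme

We set $G=c=1$ and measure energies in units of the baryon rest energy. Space is $\Omega=\mathbb R^3$ or $\Omega=(\mathbb R/2\pi\mathbb Z)^3$.

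### 2.1 Hydrodynamic evolution

Let $n$ be the rest frame baryon density, $s$ the entropy per baryon, $u(n,s)$ the internal energy, $P=n^2u_n$ the pressure and $\mathcal E=1+u+P/n$ the enthalpy. With $v^\mu=dx^\mu/dt$ and $\Theta=(-g_{\mu\nu}v^\mu v^\nu)^{-1/2}$, the variables of [1] are
$$N=\sqrt{-g}\,\Theta n,\qquad S_i=\Theta\mathcal E v_i,\qquad e=S_iv^i+\frac{1+u}{\Theta}.$$
The metric is an algebraic function of variables $Y$, defined below. We regard $e$ as a function of $(N,S,s,Y)$. It is the Legendre transform in $v$ of the Lagrangian $-(1+u)/\Theta$ [18], so that
$$e_S=v,\qquad e_N=q\equiv\frac{\sqrt{-g}\,P}{N^2},\qquad -e_Y\,\partial_iY=\frac{\sqrt{-g}}{2N}T^{\mu\nu}\partial_ig_{\mu\nu}.$$

Finitely many particles, with baryon numbers $\nu_a>0$ and positions $x_a$, evolve by
$$N_a=\sum_b\nu_bW_h(x_a-x_b),\qquad \dot x_a=v_a,\qquad \dot s_a=0,$$
$$\dot S_a=-\sum_b\nu_b(q_a+q_b)\nabla W_h(x_a-x_b)-(e_Y)_a\nabla(IY^\Delta)(x_a).\tag{1}$$
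Here $W_h(x)=h^{-3}W(x/h)$, and the metric at a particle is that of the interpolated mesh field $IY^\Delta$. The chain rule gives
$$\dot e_a=-\sum_b\nu_b(q_av_b+q_bv_a)\cdot\nabla W_h(x_a-x_b)+(e_Y)_a\,\partial_t(IY^\Delta)(x_a).$$
These are the momentum and energy equations of [1] for constant $h$ and no dissipation.

The kernel is radial and compactly supported. For some even $m\ge6$ its Fourier transform satisfies
$$\hat W\le\hat W(0)=1,\qquad \hat W(k)\asymp(1+|k|)^{-m},\qquad|\nabla\hat W(k)|\le C(1+|k|)^{-m-1},\tag{K}$$
where $\asymp$ means bounded above and below by positive multiples. In particular $W\in C^2$. Appendix C gives a Wendland kernel with $m=10$.

### 2.2 Spacetime evolution

We use the BSSN equations of Sec. 2.2 of [1] with the gauge
$$\partial_t\alpha=-2\alpha K,\qquad\partial_t\beta^i=\mu(\tilde\Gamma^i-\beta^i).$$
The coefficient $\mu>0$ may depend smoothly on the metric. We require
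$$2\mu\ne3\alpha e^{-4\phi}.\tag{G}$$
For the value $\mu=3/4$ of [1], this is the familiar restriction on strong hyperbolicity [10,11], and it can fail in strong fields. For $\mu=\tfrac34\alpha e^{-4\phi}$ it always holds.

We solve $\det\tilde\gamma=1$ and $\tilde\gamma^{ij}\tilde A_{ij}=0$ for $\tilde\gamma_{33}$ and $\tilde A_{33}$, and eliminate their derivatives by the chain rule. The remaining unknowns are $Y=(\phi,\tilde\gamma,\alpha,\beta)$ and $Z=(K,\tilde A,\tilde\Gamma)$. Their equations have the form
$$\begin{aligned}\partial_tY&=\mathsf A^j\partial_jY+\mathsf BZ+\mathsf F,\\ \partial_tZ&=\mathsf C^{jk}\partial_j\partial_kY+\mathsf E^j\partial_jZ+\mathsf G(Y,\partial Y,Z)+\mathsf MT,\end{aligned}\tag{2}$$
where $\mathsf A,\mathsf B,\mathsf C,\mathsf E,\mathsf F,\mathsf M$ depend on $Y$ alone.

On a uniform mesh of spacing $\Delta$, every $\partial_j$ is replaced by the standard centred difference $D_j$ of even order $p\ge4$. Its symbol $i\sigma_j(k)$ is periodic, Lipschitz uniformly in $\Delta$, and obeys [19]
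$$|\sin(k_j\Delta)|/\Delta\le|\sigma_j(k)|\le C/\Delta.\tag{3}$$
The mesh unknowns are called $Y^\Delta,Z^\Delta$.

### 2.3 Coupling between fluid and spacetime

**Particles to mesh.** Put $\tau=T_{\mu\nu}/N$ and $\Lambda_\Delta(x)=\Delta^{-3}\Lambda(x/\Delta)$. At a mesh point $x_G$ we use
$$T^\Delta(x_G)=\sum_b\nu_b\tau_b\,\Lambda_\Delta(x_G-x_b).$$
The function $\Lambda\in H^{m/2}$ has compact support, unit integral, and vanishing moments of orders $1,\dots,p-2$. For $m=10$ and $p=6$ one can take the tensor product of the $C^4$ piecewise polynomial $\Lambda_{4,4}$ [20], the most accurate mapping kernel of [1].

**Mesh to particles.** The operator $I$ first applies the Shapiro filter [21] with symbol $\prod_j[1-\sin^p(k_j\Delta/2)]$. It then applies a local, linear $C^2$ interpolation that is the same in every cell and exact for polynomials of degree below $p$. For $p=6$, quintic Hermite interpolation with differenced derivative data qualifies. The filter removes the grid-scale modes that centred differences cannot see.

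### 2.4 Equations of state

We assume that $u(n,s)$ is smooth on an open rectangle, on which
$$\mathcal E>0,\qquad u_n>0,\qquad 2u_n+nu_{nn}>0,\qquad c_s^2=P_n/\mathcal E<1.\tag{E}$$
For $n>0$ this means positive pressure and a real, subluminal sound speed. It covers the hybrid equations of state of [1] within a causal polytropic piece, or with smoothed joints. If vacuum is present, the rectangle must contain $n=0$. The $\Gamma=2$ polytrope $u=sn$ with $s>0$ is then the basic example.

**Lemma 1.** *Under (E), $e$ and $\tau$ are smooth functions of $(N,S,s,Y)$, including at $N=0$. Moreover $e_{SS}>0$, $q>0$, and*
$$\chi\equiv2q+NQ>0,\qquad\text{where }Q\equiv e_{NN}-e_{NS}e_{SS}^{-1}e_{SN}.$$

*Proof.* In an orthonormal frame of the Eulerian observer, $S=\mathcal E\Gamma V$, where $V$ is the velocity and $\Gamma$ its Lorentz factor. At fixed $(N,s,Y)$ we have $n\propto1/\Gamma$, so
$$\partial S/\partial V=\mathcal E\Gamma\,[\,1+(1-c_s^2)\Gamma^2\,V\otimes V\,]>0.$$
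Thus $S$ is parallel to $V$ and $|S|$ increases with $|V|$. The map $V\mapsto S$ is therefore smoothly invertible, and $e_{SS}=\partial v/\partial S>0$. The quantity
$$\tau=\frac{\Theta^2\mathcal Ev_\mu v_\nu+nu_ng_{\mu\nu}}{\sqrt{-g}\,\Theta}$$
is then smooth. Finally, $q=u_n/(\sqrt{-g}\,\Theta^2)$, and $Q$ is $\partial q/\partial N$ at fixed $v$. Hence $\chi=(2u_n+nu_{nn})/(\sqrt{-g}\,\Theta^2)$. ∎

### 2.5 Exact solution and initial data

Following Makino and Rendall [22], we write $N=w^2$. With $D_t=\partial_t+v\cdot\nabla$, the Euler equations are
$$D_tw+\tfrac12w\,\nabla\!\cdot v=0,\qquad D_tS=-q\nabla N-\nabla(qN)-e_Y\nabla Y,\qquad D_ts=0.\tag{4}$$

On the torus, let $\mathcal A$ be the class of smooth functions. On $\mathbb R^3$, let $\mathcal A$ consist of the functions that tend to a constant at infinity and have gradient in $H^\infty=\bigcap_jH^j$. This allows the $1/|x|$ decay of an asymptotically flat metric.

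We fix a solution $\mathcal U=(w,S,s,Y,Z)$ of (2) and (4), with $T=\tau N$, on an interval $[0,t_*]$. It is smooth in time with values in $\mathcal A$, and $w$ has values in $H^\infty$. The closure of its range lies in the region where $\alpha>0$, $\tilde\gamma>0$, $|V|<1$, and (E) and (G) hold. Any Einstein–Euler solution of this regularity in the above gauge is such a $\mathcal U$. The proof does not use the constraints.

The initial values of $S_a,s_a,Y^\Delta,Z^\Delta$ are sampled from $\mathcal U$. The particles may be placed in any way, with total baryon number at most twice the exact one. Their quality is measured by
$$d_0^2=\iint W_h(x-x')\,r_0(dx)\,r_0(dx'),\qquad r_0=\sum_a\nu_a\delta_{x_a(0)}-N(0,\cdot).$$
This number can be computed before a run, for lattices and glass-like arrangements alike.

### 2.6 Summary of the modifications

The scheme differs from the production code of [1] in these respects:

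- Time is continuous, the mesh is uniform and $h$ is constant.
- There is no artificial dissipation, and all mesh derivatives are built from $D_j$.
- The mapping to the mesh uses a single kernel, and the mapping to the particles is filtered.
- The SPH kernel satisfies (K).

## 3. Results

### 3.1 Convergence

We use the norms
$$|f|_\nu^2=\sum_a\nu_a|f_a|^2,\qquad\|f\|_\Delta^2=\Delta^3\sum_G|f(x_G)|^2,$$
$$\|(y,z)\|^2=\|y\|_\Delta^2+\|Dy\|_\Delta^2+\|z\|_\Delta^2.$$
Given smooth comparison fields, $\delta f_a$ denotes the particle value minus the field at $x_a(t)$. The mesh errors in $Y$ and $Z$ are $y$ and $z$. Set
$$\mathrm{Err}=|\delta N|_\nu+|\delta S|_\nu+|\delta s|_\nu+\|(y,z)\|,$$
and let $\mathrm{Err}_\infty$ be the same expression with maximum norms.

**Theorem.** *In the setting of Section 2 there are constants $c,C>0$ and smooth fields $\mathcal U_1,\dots,\mathcal U_{p/2-1}$, all independent of $h$, $\Delta$ and the particles, with the following property. Suppose that*
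$$h\le\Delta,\qquad\eta\equiv d_0+\Delta^{p-1}\le c\,h^{5/2}.\tag{5}$$
*Then the scheme has a unique solution on all of $[0,t_*]$, and throughout this interval*
$$\mathrm{Err}(\mathcal U)\le Ch^2,\qquad\mathrm{Err}_\infty(\mathcal U)\le C(h^2+h^{-5/2}\eta).\tag{6}$$
*More precisely, let $\bar{\mathcal U}=\mathcal U+\sum_jh^{2j}\mathcal U_j$, with density $\bar N=W_h*\bar w^2$. Then*
$$\mathrm{Err}(\bar{\mathcal U})\le C\eta,\qquad\mathrm{Err}_\infty(\bar{\mathcal U})\le Ch^{-5/2}\eta.\tag{7}$$
*The field $\mathcal U_1$ depends on the discretization only through the second moment of $W$, and is proportional to it.*

**Corollary.** *Assume (5).*

1. *The particles follow the exact fluid trajectories with an error $O(h^2)$ in $|\cdot|_\nu$.*
2. *The discrete Hamiltonian and momentum constraints, and the electric and magnetic parts of the Weyl tensor, have errors $O(h^2+\eta/\Delta)$ in $\|\cdot\|_\Delta$. This is $O(h^2)$ if $\eta\le h^3$.*
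3. *If $W$ is replaced by $2W-W*W$, which also satisfies (K), then $\mathrm{Err}(\mathcal U)\le C(h^4+\eta)$.*

The rest of this section contains the proofs. Condition (5) forces $h$ and $\Delta$ to be small when $c$ is small. Constants never depend on $h$, $\Delta$ or the particles.

### 3.2 Kernel and mapping estimates

Write $\mathcal Wf=W_h*f$, and let $J$ be the Fourier multiplier $\kappa(k)=\hat W(hk)^{1/2}$. Then $\mathcal W=J^2$. Define the dual norms
$$\|r\|_-=\|Jr\|_{L^2},\qquad\|f\|_+=\|J^{-1}f\|_{L^2}.$$
They satisfy $\|\mathcal Wr\|_+=\|r\|_-$ and $d_0=\|r_0\|_-$. By (K), $\|\cdot\|_+$ is equivalent to the $H^{m/2}$ norm with each derivative weighted by $h$. Rescaling the Sobolev embedding and product inequalities gives
$$\|f\|_\infty+h\|\nabla f\|_\infty\le Ch^{-3/2}\|f\|_+,\qquad\|f^2\|_+\le Ch^{-3/2}\|f\|_+^2.\tag{8}$$

Every $b\in\mathcal A$ is a superposition of waves $e^{il\cdot x}$ whose amplitudes are integrable against any polynomial in $l$. On $\mathbb R^3$ this follows from Cauchy–Schwarz, because $|l|^{-1}$ is locally square integrable. A bound that is linear in $b$ therefore needs checking only for plane waves, with polynomial growth in $l$ allowed.

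**Lemma 2.** *Multiplication by $b\in\mathcal A$ is bounded in both norms, and*
$$\|[J,b]r\|_{L^2}\le Ch\|r\|_-,\qquad\|[\mathcal W,b]\,\partial_jr\|_+\le C\|r\|_-.$$

*Proof.* Multiplication by $e^{il\cdot x}$ shifts $k$ to $k+l$. By (K), there is a polynomial $\pi(|l|)$ such that
$$\left(\frac{\kappa(k+l)}{\kappa(k)}\right)^{\pm1}\le\pi,\qquad|\kappa(k+l)-\kappa(k)|\le\pi\,\frac{h\,\kappa(k)}{1+h|k|}.$$
These give the first two claims. They also bound $|k|\,|\kappa(k+l)^2-\kappa(k)^2|/\kappa(k+l)$ by a polynomial times $\kappa(k)$, which gives the third. ∎

Let $\varrho=\sum_a\nu_a\delta_{x_a}$. For a particle quantity $f$, write $f\varrho=\sum_a\nu_af_a\delta_{x_a}$.

**Lemma 3.** *Let $h\le\Delta$ and $\varrho=\bar\rho+r$, with $\bar\rho$ bounded and $\|r\|_-\le h^{3/2}$. Then*

*(a) $|f|_\nu\le C\|f\|_+$ for functions, and $\|f\varrho\|_-\le C|f|_\nu$ for particle quantities;*

*(b) $|Iy|_\nu+\Delta^{3/2}\|Iy\|_\infty\le C\|y\|_\Delta$ and $|\nabla Iy|_\nu+\Delta^{3/2}\|\nabla Iy\|_\infty\le C\|Dy\|_\Delta$;*

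*(c) $\|\Lambda_\Delta*f\|_\Delta\le C\|f\|_-$.*

*Proof.* (a) We have $|f|_\nu^2=\int\bar\rho f^2+\langle r,f^2\rangle$. Now use (8). The second bound is the dual of the first.

(b) A smooth bump of width $\Delta$ has $\|\cdot\|_+$ norm at most $C\Delta^{3/2}$. Testing $\varrho$ against it shows that each cell contains baryon number at most $C\Delta^3$.

On a cell, the interpolant is bounded by nearby filtered values. Since it reproduces constants, its gradient is bounded by nearby forward difference quotients of those values. With $\theta=k_j\Delta$, the symbol of such a filtered quotient is at most
$$\frac2\Delta\left|\sin\frac\theta2\right|\left(1-\sin^p\frac\theta2\right)\le\frac p2\,\frac{|\sin\theta|}{\Delta}\le\frac p2|\sigma_j|,$$
by (3). Summing over cells proves (b).

(c) The adjoint map sends a mesh function $c_G$ to $\sum_Gc_G\Lambda((x_G-\cdot)/\Delta)$. The supports have bounded overlap, $\Lambda\in H^{m/2}$ and $h\le\Delta$. So this function has $\|\cdot\|_+$ norm at most $C\|c\|_\Delta$. ∎

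### 3.3 The comparison solution

We compare the particles with a continuum in which the kernel is still present. Set $\bar\rho=\bar w^2$ and $\bar N=\mathcal W\bar\rho$. Bars on $v,q,\tau,e$ denote evaluation at $(\bar N,\bar S,\bar s,\bar Y)$, and $\bar D_t=\partial_t+\bar v\cdot\nabla$.

Appendix B constructs $\bar{\mathcal U}=\mathcal U+\sum_jh^{2j}\mathcal U_j$, equal to $\mathcal U$ at $t=0$, such that
$$\begin{aligned}\partial_t\bar\rho+\nabla\!\cdot(\bar\rho\bar v)&=R_\rho,\qquad\bar D_t\bar s=R_s,\\ \bar D_t\bar S&=-\bar q\nabla\bar N-\nabla\mathcal W(\bar q\bar\rho)-\bar e_Y\nabla\bar Y+R_S,\end{aligned}\tag{9}$$
and (2) holds with $T=\bar\tau\bar\rho$ up to residuals. All residuals are $O(h^p)$ in every $H^j$. Note that $h^p\le\eta$.

From now on, errors refer to $\bar{\mathcal U}$. Put $r=\varrho-\bar\rho$, so that $\delta N_a=\mathcal Wr(x_a)$, and define
$$\varepsilon^2=\|r\|_-^2+|\delta S|_\nu^2+|\delta s|_\nu^2+\|(y,z)\|^2+\eta^2.$$
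Initially $\varepsilon\le2\eta$. We work on a time interval on which
$$\varepsilon\le c_1h^{5/2},\qquad\max_a(|\delta S_a|+|\delta s_a|)\le c_1,\tag{10}$$
where $c_1$ is small and fixed.

The interpolated metric error is $\psi=IY^\Delta-\bar Y=Iy+(I\bar Y-\bar Y)$. The last term and its first derivatives in space and time are uniformly $O(\Delta^{p-1})$. Write $\delta_a=(\delta N_a,\delta S_a,\delta s_a,\psi(x_a))$. Lemma 3 and (8) give
$$|\delta|_\nu+|\nabla\psi|_\nu\le C\varepsilon,\qquad\|\mathcal Wr\|_\infty+\|\psi\|_\infty+\|\nabla\psi\|_\infty\le Ch^{-3/2}\varepsilon.\tag{11}$$
On the mesh, $|y|+|Dy|+|z|\le C\Delta^{-3/2}\varepsilon$. All states therefore stay in a compact neighbourhood of the exact ones, on which Lemma 1 and (G) hold. In particular, $\delta v_a$, $\delta q_a$ and $\delta\tau_a$ are $O(|\delta_a|)$.

### 3.4 The spacetime error

With coefficients evaluated at $\bar Y$, the mesh errors satisfy
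$$\partial_ty=\mathsf A^jD_jy+\mathsf Bz+f_1,\qquad\partial_tz=\mathsf C^{jk}D_jD_ky+\mathsf E^jD_jz+f_2.\tag{12}$$
Appendix A proves the following estimate.

**Lemma 4.** *There is a time-dependent quadratic form $\mathfrak G\asymp\|(y,z)\|^2$ such that solutions of (12) obey*
$$\dot{\mathfrak G}\le C\|(y,z)\|\,\big(\|(y,z)\|+\|(f_1,f_2)\|\big).$$

We claim that $\|(f_1,f_2)\|\le C\varepsilon$. By Taylor's formula, $f_1$ has three parts:

- A term $by$ with $b\in\mathcal A$. The commutator $[D,b]$ is bounded because $\sigma$ is Lipschitz, so $\|by\|_\Delta+\|D(by)\|_\Delta\le C\varepsilon$.
- Terms of size $|y|(|y|+|Dy|+|z|)$. Their differences have norm at most $C\Delta^{-1}\Delta^{-3/2}\varepsilon^2$, which is at most $C\varepsilon$ by (10).
- Truncation errors of norm $O(\Delta^p)$. Their differences have norm $O(\Delta^{p-1})$.

In $f_2$, the only nonlinear terms with an extra derivative have size $|y|(|DDy|+|Dz|)$. They too are bounded by $C\Delta^{-5/2}\varepsilon^2$. The remaining terms are $O(|y|+|Dy|+|z|)$, truncation errors, and the error in the source,
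$$T^\Delta-\bar\tau\bar\rho=\Lambda_\Delta*(\delta\tau\,\varrho+\bar\tau r)+\big[\Lambda_\Delta*(\bar\tau\bar\rho)-\bar\tau\bar\rho\big].$$
The first term here has norm $O(\varepsilon)$ by Lemmas 2 and 3. The bracket has norm $O(\Delta^{p-1})$ by the moment conditions.

This proves the claim. It also gives $\|\partial_ty\|_\Delta\le C\varepsilon$. Hence
$$\dot{\mathfrak G}\le C\varepsilon^2,\qquad|\partial_t\psi|_\nu\le C\varepsilon.\tag{13}$$

### 3.5 The fluid error

The particles satisfy $\partial_t\varrho+\nabla\!\cdot(v\varrho)=0$ exactly. Subtracting (9) gives
$$\partial_tr=-\nabla\!\cdot(\bar vr)-\nabla\!\cdot(\delta v\,\varrho)-R_\rho.\tag{14}$$
Below, fields are evaluated at $x_a$. From (14), (1) and (9),
$$\frac{d}{dt}\delta N_a=-\nabla\!\cdot\mathcal W(\delta v\,\varrho)+\delta v_a\cdot\nabla\mathcal Wr+F_a,\tag{15}$$
$$\frac{d}{dt}\delta S_a=-\nabla\mathcal W(\delta q\,\varrho)-\delta q_a\nabla\mathcal Wr-\big[\bar q\nabla\mathcal Wr+\nabla\mathcal W(\bar qr)\big]+F'_a,\tag{16}$$
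$$\frac{d}{dt}\delta s_a=-\delta v_a\cdot\nabla\bar s-R_s.\tag{17}$$
The remainders are
$$F=\bar v\cdot\nabla\mathcal Wr-\mathcal W\nabla\!\cdot(\bar vr)-\mathcal WR_\rho,$$
$$F'_a=-\delta q_a\nabla\bar N-\delta(e_Y\nabla Y)_a-\delta v_a\cdot\nabla\bar S-R_S.$$
Lemmas 2 and 3 give $|F|_\nu\le C\|F\|_+\le C\varepsilon$. Also $|F'_a|\le C(|\delta_a|+|\nabla\psi|+\eta)$, so $|F'|_\nu\le C\varepsilon$.

The other terms in (15) and (16) can be as large as $\varepsilon/h$. We need an energy in which they cancel. With $Y_a=IY^\Delta(x_a)$, define
$$\Phi_a=e(N_a,S_a,s_a,Y_a)-e(\bar N,\bar S,s_a,Y_a)-\bar q\,\delta N_a-\bar v\cdot\delta S_a,$$
$$\mathfrak F=\sum_a\nu_a\Phi_a+\langle\bar qr,\mathcal Wr\rangle.$$
Both copies of $e$ carry the numerical entropy and metric. As a function of $(t,x_a,\delta_a)$, $\Phi_a$ therefore vanishes to second order at $\delta_a=0$, and it satisfies exactly
$$\partial\Phi_a/\partial\delta N_a=\delta q_a,\qquad\partial\Phi_a/\partial\delta S_a=\delta v_a.\tag{18}$$

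**Lemma 5.** *Under (10), $\dot{\mathfrak F}\le C\varepsilon^2$.*

*Proof.* The derivatives of $\Phi_a$ in $(t,x_a)$ are $O(|\delta_a|^2)$. Those in $(\delta s_a,\psi)$ are $O(|\delta_a|)$. By (11), (13) and (17), they contribute $O(\varepsilon^2)$. So (18) gives
$$\frac d{dt}\sum_a\nu_a\Phi_a=\sum_a\nu_a\left(\delta q_a\frac{d\,\delta N_a}{dt}+\delta v_a\cdot\frac{d\,\delta S_a}{dt}\right)+O(\varepsilon^2).$$
Insert (15) and (16). Their first terms contribute
$$-\sum_{a,b}\nu_a\nu_b(\delta q_a\delta v_b+\delta q_b\delta v_a)\cdot\nabla W_h(x_a-x_b)=0,$$
since $\nabla W_h$ is odd. Their second terms cancel particle by particle. We are left with
$$\frac d{dt}\sum_a\nu_a\Phi_a=-\sum_a\nu_a\,\delta v_a\cdot\big[\bar q\nabla\mathcal Wr+\nabla\mathcal W(\bar qr)\big]+O(\varepsilon^2).\tag{19}$$

Next put $f=\bar q\mathcal Wr+\mathcal W(\bar qr)$, so that $\|f\|_+\le C\varepsilon$. By (14),
$$\frac d{dt}\langle\bar qr,\mathcal Wr\rangle=\sum_a\nu_a\,\delta v_a\cdot\nabla f+\langle r,\bar v\cdot\nabla f\rangle+O(\varepsilon^2).$$
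The sum cancels the one in (19), up to $\sum_a\nu_a\delta N_a\,\delta v_a\cdot\nabla\bar q=O(\varepsilon^2)$.

Lemma 2 gives $\|\nabla f-2\bar q\nabla\mathcal Wr\|_+\le C\varepsilon$. With $b=\bar q\bar v$, it remains to bound
$$2\langle r,b\cdot\nabla\mathcal Wr\rangle=\langle r,\;b\cdot\nabla\mathcal Wr-\mathcal W\nabla\!\cdot(br)\rangle.$$
The identity follows from the symmetry of $\mathcal W$, and the right side is $O(\varepsilon^2)$ by Lemma 2. ∎

Since $e$ need not be convex in $N$, the positivity of $\mathfrak F$ requires an argument.

**Lemma 6.** *Under (10), with $c_1$ and $h$ small, $\mathfrak F\le C\varepsilon^2$ and, for some $c_2>0$,*
$$\mathfrak F\ge c_2\big(\|r\|_-^2+|\delta S|_\nu^2\big)-C\big(|\delta s|_\nu^2+|\psi|_\nu^2\big).$$

*Proof.* The upper bound follows from (11) and Lemma 2. The part of $\Phi_a$ that is quadratic in $(\delta N,\delta S)$ equals
$$\tfrac12\bar e_{SS}\big(\delta S+\bar e_{SS}^{-1}\bar e_{SN}\delta N\big)^2+\tfrac12\bar Q\,\delta N^2.$$
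Set $\lambda=c_3-\bar Q/2$ with $c_3>0$. Adding $\lambda\,\delta N^2$ makes this form uniformly positive definite. It then absorbs the cubic terms and, by Young's inequality, the mixed terms. Thus
$$\Phi_a\ge c_4|\delta S_a|^2-\lambda\,\delta N_a^2-C(\delta s_a^2+|\psi|^2).$$
By Lemma 1, for small $c_3,c_5>0$ and small $h$,
$$\bar\rho\lambda=\bar q-\tfrac12\bar\chi+c_3\bar\rho+O(h^2)\le(1-c_5)\bar q.$$
This holds in vacuum too.

Let $\zeta=Jr$, so that $\delta N_a=J\zeta(x_a)$. Then
$$\sum_a\nu_a\lambda\,\delta N_a^2=\int\bar\rho\lambda(J\zeta)^2+\langle r,\lambda(J\zeta)^2\rangle.$$
By (8) and (10), the last term is at most $Ch^{-3/2}\|r\|_-^3\le Ch\|\zeta\|_{L^2}^2$. Since $\hat W\le1$, the operator $J$ is a contraction. Commuting it with $\bar q^{1/2}$ by Lemma 2 gives
$$\sum_a\nu_a\lambda\,\delta N_a^2\le(1-c_5)\int\bar q\zeta^2+Ch\|\zeta\|_{L^2}^2.$$
The same lemma gives $\langle\bar qr,\mathcal Wr\rangle=\int\bar q\zeta^2+O(h)\|\zeta\|_{L^2}^2$. Subtracting proves the claim, because $\bar q$ has a positive lower bound. ∎

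### 3.6 Completing the proof

Lemma 3 gives $|\psi|_\nu^2\le C(\mathfrak G+\eta^2)$. For a large fixed $A$, Lemma 6 then shows that
$$\mathfrak E=\mathfrak F+A\big(\mathfrak G+|\delta s|_\nu^2+\eta^2\big)\asymp\varepsilon^2.$$
By (13), (17) and Lemma 5, $\dot{\mathfrak E}\le C\mathfrak E$. Gronwall's inequality yields $\varepsilon\le C\eta$ while (10) holds.

For the pointwise bound, (8) and Lemmas 2 and 3 show that each term containing $\nabla\mathcal W$ in (16) is at most $Ch^{-5/2}\varepsilon$. With (11) and (17), this gives
$$\left|\frac d{dt}(\delta S_a,\delta s_a)\right|\le C|(\delta S_a,\delta s_a)|+Ch^{-5/2}\eta.$$
These errors vanish initially, so they remain below $Ch^{-5/2}\eta$.

If $c$ in (5) is small enough, both inequalities in (10) thus hold with $c_1/2$ in place of $c_1$. At fixed resolution the scheme is an ordinary differential equation, for the particle data and the square-summable mesh errors. Its right side is Lipschitz on the set (10). By continuity, the solution exists uniquely and satisfies (10) up to $t_*$.

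This proves (7). Since $\bar{\mathcal U}-\mathcal U$ and $\bar N-N$ are $O(h^2)$ in every $H^j$, (6) follows. The statement on $\mathcal U_1$ is proved in Appendix B. ∎

*Proof of the Corollary.*

1. Let $X_a$ be the exact trajectory starting at $x_a(0)$. Then $|\dot x_a-\dot X_a|\le|v_a-v(t,x_a)|+C|x_a-X_a|$. Apply (6), (11) and Gronwall's inequality.
2. Each quantity has the form of the right side of the second equation in (2). The terms with $DDy$ and $Dz$ are $O(\eta/\Delta)$. The others are bounded as $f_2$ was. Replacing $\bar{\mathcal U}$ by $\mathcal U$ costs $O(h^2)$.
3. The new transform is $\hat W(2-\hat W)=1-(1-\hat W)^2$. It satisfies (K) and equals $1+O(|k|^4)$. So the second moment and $\mathcal U_1$ vanish, and (7) gives the claim. ∎

## 4. Summary

We have shown that SPH coupled to a BSSN mesh converges to smooth solutions of the full Einstein–Euler equations, on any compact time interval on which the solution is regular in the sense of Section 2.5. The theorem includes the nonlinear feedback between matter and spacetime, both particle-mesh mappings, variable entropy and vacuum regions. It gives second order accuracy for a Wendland kernel and fourth order for a corrected one. It also supplies an explicit sufficient relation between the two resolution lengths.

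The theorem does not cover a complete merger. It excludes shocks, black hole punctures and density crossings of the unsmoothed joints of a piecewise polytrope. The surfaces that it allows fade smoothly into vacuum and are in free fall, unlike those of equilibrium stars. Adaptive smoothing lengths, artificial dissipation, mesh refinement and time stepping remain to be included.

## Appendix A. Stability on the mesh

### A.1 A smooth symmetrizer

The principal symbol of (2) is
$$\mathsf P(Y,\omega)=\begin{pmatrix}\mathsf A^j\omega_j&\mathsf B\\ \mathsf C^{jk}\omega_j\omega_k&\mathsf E^j\omega_j\end{pmatrix}.$$
For $|\omega|=1$ we need a smooth positive definite $\mathsf H(Y,\omega)$ with $\mathsf{HP}$ symmetric. Results of this kind are known [10,11]. We give the construction for the present gauge.

Freeze the coefficients and consider plane waves along a $\tilde\gamma$-unit covector, called $n$ in this subsection. Let $\partial$ be the derivative along $n$, and set $\partial_0=\partial_t-\beta_n\partial$ and $\vartheta=\alpha e^{-4\phi}$. Put
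$$a=\partial\delta\alpha/\alpha,\qquad b_i=\partial\delta\beta_i,\qquad f=\partial\delta\phi,\qquad H_{ij}=\partial\delta\tilde\gamma_{ij},$$
and write $K,A_{ij},\Gamma_i$ for the perturbations of $Z$. To principal order $H$ and $A$ are trace-free, and
$$\begin{aligned}
\partial_0a&=\partial(-\beta_na-2K),&\partial_0K&=-\vartheta\,\partial a,\\
\partial_0b_i&=\partial(-\beta_nb_i+\mu\Gamma_i),&\partial_0\Gamma_i&=\partial\big(b_i+\tfrac13n_ib_n-\tfrac43\alpha n_iK\big),\\
\partial_0f&=\tfrac16\partial(b_n-\alpha K),&\partial_0H_{ij}&=\partial\big(-2\alpha A_{ij}+2[n_{(i}b_{j)}]^{\rm TF}\big),
\end{aligned}$$
$$\partial_0A_{ij}=\vartheta\,\partial\big(-\tfrac12H_{ij}+[n_{(i}\Gamma_{j)}-n_in_j(a+2f)]^{\rm TF}\big).$$
Replace $f,H,A$ by $\Gamma_n-8f$ and
$$\hat H_{ij}=H_{ij}+[4fn_in_j-2n_{(i}\Gamma_{j)}]^{\rm TF},\qquad\hat A_{ij}=A_{ij}-K[n_in_j]^{\rm TF}.$$
Substitution gives
$$\partial_0(\Gamma_n-8f)=0,\qquad\partial_0\hat H=-2\alpha\,\partial\hat A,\qquad\partial_0\hat A=-\tfrac12\vartheta\,\partial\hat H.$$
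The transverse parts of $(b,\Gamma)$ form a closed pair, and so does $(a,K)$.

The only remaining coupling is from $(a,K)$ into $(b_n,\Gamma_n)$. Call the matrices of these two pairs $M_1,M_2$, and the coupling matrix $M_3$. The characteristic polynomials of $M_1$ and $M_2$ are
$$\xi^2+\beta_n\xi-2\vartheta\qquad\text{and}\qquad\xi^2+\beta_n\xi-\tfrac43\mu.$$
By (G) they have no common root. So $XM_1-M_2X=M_3$ has a unique solution $X$, which is smooth in $(Y,n)$. The pair $(b_n,\Gamma_n)-X(a,K)$ then decouples.

Each pair now has a $2\times2$ matrix whose off-diagonal entries $m_{12},m_{21}$ have the same sign. It is symmetrized by $\mathrm{diag}(|m_{21}|,|m_{12}|)$. The sum of these quadratic forms and $(\Gamma_n-8f)^2$ defines $\mathsf H$. Passing from the $\tilde\gamma$ normalization of $n$ to the Euclidean one is a smooth rescaling.

### A.2 Proof of Lemma 4

For $L\ge1$, put $\langle\sigma\rangle=(L^2+|\sigma|^2)^{1/2}$ and $\omega(k)=\sigma/\langle\sigma\rangle$. Consider symbols $a(x,\omega)$ that are smooth on $|\omega|\le1$ with values in $\mathcal A$. Let $\mathrm{Op}(a)$ multiply the mesh wave $e^{ik\cdot x}$ by $a(x,\omega(k))$.

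Since $\sigma$ is periodic and Lipschitz,
$$|\langle\sigma(k+l)\rangle-\langle\sigma(k)\rangle|\le C|l|,\qquad|\omega(k+l)-\omega(k)|\le\frac{C|l|}{\langle\sigma(k)\rangle}.$$
Expanding the symbols in plane waves $e^{il\cdot x}$ gives the following, uniformly in $L$ and $\Delta$:

- $\mathrm{Op}(a)$ and $[\langle\sigma\rangle,\mathrm{Op}(a)]$ are bounded.
- If $R$ is $\mathrm{Op}(a)\mathrm{Op}(b)-\mathrm{Op}(ab)$ or $\mathrm{Op}(a)^*-\mathrm{Op}(a^*)$, then $R\langle\sigma\rangle$ and $\langle\sigma\rangle R$ are bounded. In particular $\|R\|\le C/L$.

Extend $\mathsf H(\bar Y,\omega)$ to the unit ball by interpolating smoothly between $\mathsf H(\bar Y,\omega/|\omega|)$ and the identity. For $\Xi=(i\langle\sigma\rangle y,z)$, define
$$\mathfrak G=\mathrm{Re}\,\langle\mathrm{Op}(\mathsf H)\Xi,\Xi\rangle_\Delta.$$
Up to errors of norm $C/L$, the operator $\mathrm{Op}(\mathsf H)$ equals $\mathrm{Op}(\mathsf H^{1/2})^*\mathrm{Op}(\mathsf H^{1/2})$, and $\mathrm{Op}(\mathsf H^{-1/2})$ inverts $\mathrm{Op}(\mathsf H^{1/2})$. Fixing $L$ large gives $\mathfrak G\asymp\|\Xi\|_\Delta^2\asymp\|(y,z)\|^2$.

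Equation (12) becomes
$$\partial_t\Xi=i\,\mathrm{Op}(\mathsf P)\langle\sigma\rangle\Xi+R_0\Xi+(i\langle\sigma\rangle f_1,f_2),$$
with $R_0$ bounded. The only possibly unbounded contribution to $\dot{\mathfrak G}$ is $2\,\mathrm{Re}\,\langle i\,\mathrm{Op}(\mathsf{HP})\langle\sigma\rangle\Xi,\Xi\rangle_\Delta$. Up to bounded terms, only $\mathsf{HP}-(\mathsf{HP})^T$ enters it.

This symbol vanishes on $|\omega|=1$. It is therefore a smooth symbol times $1-|\omega|^2=L^2/\langle\sigma\rangle^2$, and its operator remains bounded after composition with $\langle\sigma\rangle$. Finally, $\mathrm{Op}(\partial_t\mathsf H)$ is bounded. ∎

## Appendix B. Construction of the comparison solution

Consider (9) without residuals, with the first equation written as $\bar D_t\bar w+\frac12\bar w\nabla\!\cdot\bar v=0$. Couple it to (2) with $T=\bar\tau\bar\rho$. Because $W$ is radial,
$$\mathcal W=1+\sum_{1\le j<p/2}\mu_jh^{2j}\nabla^{2j}+O(h^p)$$
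on $H^\infty$, where the $\mu_j$ are proportional to the moments of $W$.

Insert $\bar{\mathcal U}=\mathcal U+\sum_jh^{2j}\mathcal U_j$ and collect powers of $h$. Order zero is (2) and (4). At order $h^{2j}$, the field $\mathcal U_j$ must solve the linearization of these equations about $\mathcal U$, with zero initial data. The forcing lies in $H^\infty$ and is determined by the lower orders. For $j=1$ it is $\mu_1$ times an expression in $\mathcal U$, which proves the last statement of the theorem.

It remains to solve the linear system. Use the unknowns $(\delta w,\delta v,\delta s)$ and $((1-\nabla^2)^{1/2}\delta Y,\delta Z)$. The two groups are coupled only by terms of order zero, since $\partial_t\delta Y$ and $\nabla\delta Y$ are of order zero in the second group. That group is symmetrized by $\mathsf H$.

For the fluid, put $M=e_{SS}^{-1}$ and $b=Me_{SN}$. In the variables $(N,v,s)$ we have $S_v=M$, $S_N=-b$, $q_v=b$ and $q_N=Q$. The principal part of the linearization of (4) is therefore
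$$\begin{aligned}
&M_{ij}D_t\delta v^j+N(b_i\partial_j\delta v^j+b_j\partial_i\delta v^j)+2\chi w\,\partial_i\delta w'\simeq0,\\
&4\chi D_t\delta w'+2\chi w\,\partial_j\delta v^j\simeq0,\qquad D_t\delta s\simeq0,
\end{aligned}$$
where $\delta w'=\delta w+wq_s\delta s/(2\chi)$. By Lemma 1 this is symmetric hyperbolic, also where $w=0$.

We now use a standard result [23]. A linear first order pseudodifferential system, whose coefficients are bounded with all derivatives and which has a smooth uniformly positive symmetrizer, has a unique $H^\infty$ solution for $H^\infty$ data and forcing on the whole time interval. This determines the $\mathcal U_j$ in turn. Taylor's formula bounds the residuals by $O(h^p)$ in every Sobolev norm. Multiplying the equation for $\bar w$ by $2\bar w$ gives the first equation in (9). ∎

## Appendix C. How should the resolutions be chosen?

**Kernel.** With $\xi=|x|$, take
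$$W\propto(1-\xi)_+^9\,(231\xi^3+159\xi^2+45\xi+5),$$
normalized in three dimensions. This is Wendland's $C^6$ function for five dimensions, where its Fourier transform is nonnegative [24]. That transform is analytic, and integrating it over two frequency components gives a positive multiple of $\hat W$. Hence $\hat W>0$. Since $W\ge0$, also $\hat W\le1$.

Now integrate $\hat W=(4\pi/k)\int_0^1\xi W\sin(k\xi)\,d\xi$ by parts, which gives a finite sum. The lowest odd power in the polynomial is $12672\,\xi^7$. The origin therefore contributes a positive multiple of $k^{-10}$ and faster decaying powers. The ninefold zero at $\xi=1$ contributes trigonometric functions times $k^{-j}$ with $j\ge11$. So (K) holds with $m=10$.

The kernel of [1] has only an eightfold zero. Its transform has an oscillating term of order $k^{-10}$, which violates the derivative bound in (K). The theorem makes no statement about that kernel.

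**Particles.** Suppose that $N(0,\cdot)$ has compact support. Place the particles on a cubic lattice of spacing $\ell\le h$ with $\nu_a=\ell^3N(0,x_a)$, omitting those with $\nu_a=0$. Poisson summation and Cauchy–Schwarz give
$$|\langle r_0,f\rangle|\le C\ell^{m/2}\|Nf\|_{H^{m/2}}\le C(\ell/h)^{m/2}\|f\|_+.$$
Thus $d_0\le C(\ell/h)^{m/2}$. For $m=10$, $p=6$ and $\mathcal N\propto\ell^{-3}$ particles, the theorem gives the following, with suitably small implied constants in the first row.

| Kernel | Particle spacing | Mesh spacing | Error |
|---|---|---|---|
| $W$ | $\ell\sim h^{3/2}$ | $h\le\Delta\lesssim h^{1/2}$ | $O(h^2)=O(\mathcal N^{-4/9})$ |
| $2W-W*W$ | $\ell\sim h^{9/5}$ | $h\le\Delta\lesssim h^{4/5}$ | $O(h^4)=O(\mathcal N^{-20/27})$ |

We do not claim that these exponents are optimal. The neighbour number must, however, grow, as is known for Newtonian SPH [25]. For constant density on the torus, Poisson summation gives
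$$\frac{N_a}{N}-1=\sum_{k\in\mathbb Z^3\setminus0}\hat W(2\pi kh/\ell)>0,$$
and this error is fixed when $h/\ell$ is fixed.

**Mesh.** Within the range (5), the leading error is of order $h^2$ and does not depend on $\Delta$ or $p$. This justifies Richardson extrapolation in $h$. It also agrees with the observation in Appendix B of [1] that the inspiral is much more sensitive to the particle number than to the mesh, although those runs lie outside our hypotheses.

## References

1. S. Rosswog, P. Diener, F. Torsello, *Thinking outside the box: Numerical Relativity with particles*, arXiv:2205.08130.
2. S. Rosswog, P. Diener, Class. Quantum Grav. 38, 115002 (2021).
3. P. Diener, S. Rosswog, F. Torsello, Eur. Phys. J. A 58, 74 (2022).
4. S. Rosswog, F. Torsello, P. Diener, arXiv:2306.06226.
5. B. Biswas, S. Rosswog, P. Diener, L. Schnabel, arXiv:2601.01402.
6. K. Oelschläger, Arch. Ration. Mech. Anal. 115, 297 (1991).
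7. R. Di Lisio, E. Grenier, M. Pulvirenti, Comput. Math. Appl. 35, 95 (1998).
8. T. Franz, H. Wendland, SIAM J. Math. Anal. 50, 4752 (2018).
9. P. Gwiazda, J. Skrzeczkowski, J. Woźnicki, arXiv:2611.17151.
10. H. Beyer, O. Sarbach, Phys. Rev. D 70, 104004 (2004).
11. C. Gundlach, J. M. Martín-García, Phys. Rev. D 74, 024016 (2006).
12. G. Calabrese, I. Hinder, S. Husa, J. Comput. Phys. 218, 607 (2006).
13. H. Witek, D. Hilditch, U. Sperhake, arXiv:1011.4407.
14. G. Rein, T. Rodewis, arXiv:math/0209336.
15. Z. Vogler, B. Temple, arXiv:1112.5189.
16. G. Strang, Numer. Math. 6, 37 (1964).
17. P. D. Lax, L. Nirenberg, Comm. Pure Appl. Math. 19, 473 (1966).
18. S. Rosswog, New Astron. Rev. 53, 78 (2009).
19. B. Gustafsson, H.-O. Kreiss, J. Oliger, *Time Dependent Problems and Difference Methods*, Wiley (1995).
20. G.-H. Cottet, J.-M. Etancelin, F. Perignon, C. Picard, ESAIM: M2AN 48, 1029 (2014).
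21. R. Shapiro, Rev. Geophys. Space Phys. 8, 359 (1970).
22. T. Makino, in *Patterns and Waves*, North-Holland (1986); A. D. Rendall, J. Math. Phys. 33, 1047 (1992).
23. M. E. Taylor, *Pseudodifferential Operators and Nonlinear PDE*, Birkhäuser (1991), Ch. 5.
24. H. Wendland, Adv. Comput. Math. 4, 389 (1995).
25. Q. Zhu, L. Hernquist, Y. Li, Astrophys. J. 800, 6 (2015).
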